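\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\fB}{\mathfrak{B}}
\allowdisplaybreaks

\begin{document}

\title{\bf The adaptive-to-model integrated conditional moment test in diverging dimension: a short proof of the null limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The adaptive-to-model integrated conditional moment test of Tan and Zhu checks a parametric multiple-index regression whose number $p$ of covariates grows with the sample size $n$. Their main theorem gives its limiting null distribution when $(p\log n)^3/n\to0$. We give a short, self-contained proof in three parts. First, a maximal inequality obtained by Gaussian comparison yields the asymptotically linear representation of the least squares estimator. Second, the same inequality and an elementary bound for square roots linearize the residual process. Third, the limit is taken in a Hilbert space. The proof needs only $p^3/n\to0$, and it replaces a sub-Gaussian condition by a bound on a variance. This change matters, because we also show that the sub-Gaussian condition forces $p$ to stay bounded.
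\end{abstract}

\section{Introduction}
The integrated conditional moment (ICM) test (Bierens 1982; Bierens and Ploberger 1997) checks a regression model through the Fourier transform of its residuals. It degenerates when there are many covariates. Building on the dimension reduction tests of Stute and Zhu (2002), Guo, Wang and Zhu (2016) and Tan and Zhu (2019a), Tan and Zhu (2019b) repaired it by taking the transform along a few estimated directions only. We call that paper TZ; all numbers and comments refer to its arXiv version.

The null hypothesis is the multiple-index model
\begin{equation}\label{model}
H_0:\quad Y=g(\bm\beta_0^\top X,\vartheta_0)+\varepsilon,\qquad E(\varepsilon\mid X)=0,
\end{equation}
with a known smooth $g$, covariates $X\in\mathbb R^p$ and unknown $\bm\beta_0\in\mathbb R^{p\times d}$ and $\vartheta_0\in\mathbb R^l$. The integers $d$ and $l$ are fixed, while $p$ and the law of $(X,Y)$ may change with $n$. The main result of TZ, their Theorem 4.1, states that under $H_0$ the test statistic converges to the squared norm of a Gaussian process if $(p\log n)^3/n\to0$.

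Their proof has four ingredients. The least squares estimator is expanded by means of covering numbers and a sub-Gaussian bound on the Hessian. The regression function and the trigonometric weights are expanded to third order, and the resulting terms are bounded one at a time. Tightness is proved on compact sets and followed by a truncation. The behaviour of the estimated directions is referred to Tan and Zhu (2019a).

Later work treats other residual-based statistics, under $p^3\log^6n=o(n)$ in Tan, Guo and Zhu (2022) and under $p^3\log n=o(n)$ in Hu, Li and Xia (2026). Both assume envelopes for the second derivatives of the regression function, which the conditions of TZ do not list. For the estimator alone, Gauss and Nagler (2024) give a general theory that uses chaining, and Kuchibhotla (2018) gives deterministic bounds that take control of the empirical Hessian as their input. We know of no shorter proof of the theorem of TZ than the original one.

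The purpose of this paper is to give one. It rests on three observations.
\begin{enumerate}
\item Both random perturbations in the problem, that of the Hessian and that of the Fourier weights, are controlled by one maximal inequality (Lemma~\ref{lem:max}), which needs only second moments. The weights are never expanded. The crude rate $p/\sqrt n$ for the directions then suffices, and it can be proved directly.
\item The conditions bound three derivatives of the squared loss. Taking a square root linearizes $g$ with an error of order $3/2$ (Lemma~\ref{lem:root}), and $\sqrt n\,(p/n)^{3/4}\to0$ precisely when $p^3/n\to0$. No separate bound on $g''$ or $g'''$ is required.
\item The statistic is a Hilbert norm, so bounded covariances that converge pointwise take the place of tightness.
\end{enumerate}

The tools are not new. Lemma~\ref{lem:max} is a Gaussian form of the vector contraction principle (Bartlett and Mendelson 2002; Maurer 2016). The convexity argument for the estimator is the classical one; see Kuchibhotla (2018). The square root bound is in the spirit of Glaeser (1963). The last step is the usual proof of a central limit theorem in Hilbert space, applied to kernel tests by Fern\'andez and Rivera (2022) and Escanciano (2026). The test and its linear approximation are due to TZ. None of their results is used in our proofs.

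Section~2 treats the least squares estimator, Section~3 the test and the estimated directions, and Section~4 the null limit. Section~5 describes the scope of the argument. All proofs are in the Appendix.

\section{Parametric estimation}
Let $Z_j=(X_j,Y_j)$, $1\le j\le n$, be independent copies of $Z=(X,Y)$. We write $P$ for their law, $P_n$ for the empirical law and $G_n=\sqrt n(P_n-P)$. The Euclidean and Frobenius norms are $\|\cdot\|$, and $\|\cdot\|_\op$ is the operator norm. Constants never depend on $n$.

Put $\theta=({\rm vec}(\bm\beta)^\top,\vartheta^\top)^\top\in\mathbb R^m$ with $m=pd+l$. Let $g(\theta,x)=g(\bm\beta^\top x,\vartheta)$ be three times continuously differentiable in $\theta$, with gradient $g'(\theta,x)$. Define
$$L_n(\theta)=\tfrac12P_n\{Y-g(\theta,X)\}^2,\qquad \psi_\theta(z)=\{y-g(\theta,x)\}g'(\theta,x),$$
and let $\psi_{k\theta}$ be the components of $\psi_\theta$ and $\dot\psi_\theta$ its Jacobian in $\theta$. The model need not be correct in this section. In the conditions below, $U$ is a ball of fixed radius around $\tilde\theta_0$, and $F\ge1$ is a square integrable function.

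\medskip
(A1). $P\psi_{k\tilde\theta_0}^2\le C$ for all $k$. For $\theta\in U$, the entries of $\dot\psi_\theta(z)$ are at most $F(z)$ in absolute value.

(A2). The eigenvalues of $\Sigma=-P\dot\psi_{\tilde\theta_0}$ lie in $[\underline\lambda,\overline\lambda]\subset(0,\infty)$. On $U$, the Hessian of each function $\theta\mapsto P\psi_{k\theta}$ has operator norm at most $C_1$.

(A3). $E\{Y-g(\theta,X)\}^2$ is minimized at $\tilde\theta_0$ and nowhere else.

(A4). (i) For $\theta\in U$, the second partial derivatives of each $\psi_{k\theta}(z)$ are at most $F(z)$ in absolute value. (ii) ${\rm Var}\{v^\top\dot\psi_{\tilde\theta_0}(Z)v\}\le\sigma^2$ for all unit vectors $v$.

\medskip
These are the conditions of TZ, except that they require the variable in (A4)(ii) to be sub-Gaussian with variance proxy $\sigma^2$, which implies our bound. The growth of the dimension is measured by
$$\omega_n=m^3\,PF^2/n .$$
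In TZ, $PF^2$ is bounded, and then $\omega_n\to0$ just means $p^3/n\to0$.

\begin{theorem}\label{thm:est}
Assume (A1)--(A3), (A4)(i) and $\omega_n\to0$. For a small constant $c_0>0$, let $\hat\theta$ minimize $L_n$ over the ball $T_n=\{\theta:\|\theta-\tilde\theta_0\|\le c_0/\sqrt m\}$. With probability tending to one, $\hat\theta$ solves $P_n\psi_\theta=0$ and is the only solution in $T_n$. Moreover,
$$\|\hat\theta-\tilde\theta_0\|=O_p(\sqrt{p/n}),\qquad
\sqrt n\,\|\hat\theta-\tilde\theta_0-\Sigma^{-1}P_n\psi_{\tilde\theta_0}\|=O_p(\omega_n^{1/2}).$$
\end{theorem}

This contains the uniform linear representation in Theorem 2.2 of TZ. They write $\hat\theta$ as a global minimizer, but their proofs construct and use a root of the normal equations at distance $O_p(\sqrt{p/n})$ from $\tilde\theta_0$. By uniqueness, that root is our $\hat\theta$, and so is the global minimizer whenever it falls in $T_n$. Some localization is unavoidable. For example, let $g=\sin(\beta^\top x)$, with $X$ uniform on a cube of fixed dimension and with $\beta_0$ and $\varepsilon$ so small that $|Y|<1$. Then (A1)--(A4) hold, yet by Kronecker's theorem there are almost surely distant $\beta$ that make every residual arbitrarily small.

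The next result explains why it is worth weakening the sub-Gaussian condition. It is not used in the other proofs.

\begin{proposition}\label{prop:bounded}
Assume (A1) and (A2). If $v^\top\dot\psi_{\tilde\theta_0}(Z)v$ is sub-Gaussian with a fixed variance proxy $\sigma^2$ for all unit vectors $v$, then $p$ is bounded.
\end{proposition}

\section{The adaptive-to-model ICM test}
\subsection{The test statistic}
The directions are found by cumulative slicing (Zhu, Zhu and Feng 2010). Let $\bar X$ and $S$ be the sample mean and covariance of the $X_j$, and set
$$\alpha_y=E\{XI(Y\le y)\},\qquad \hat\alpha_y=S^{-1/2}P_n\{(X-\bar X)I(Y\le y)\},$$
$$\Lambda=E(\alpha_Y\alpha_Y^\top),\qquad \hat\Lambda=\frac1n\sum_{j=1}^n\hat\alpha_{Y_j}\hat\alpha_{Y_j}^\top .$$
Let $\hat\lambda_1\ge\dots\ge\hat\lambda_p$ be the eigenvalues of $\hat\Lambda$. The number of directions is chosen by the ridge ratio rule (Xia, Xu and Zhu 2015),
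\begin{equation}\label{ratio}
\hat q=\mathop{\rm arg\,min}_{1\le k<p}\ \frac{\hat\lambda_{k+1}^2+c_n}{\hat\lambda_k^2+c_n},\qquad c_n=\frac{\log n}{n}.
\end{equation}
Let $\hat{\bm B}$ be an orthonormal basis of the span of the leading $\hat q$ eigenvectors. Put $\hat\fB=(\hat{\bm\beta},\hat{\bm B})$ and $\hat\eta_j=Y_j-g(\hat\theta,X_j)$. For a positive even weight $\varphi$, the statistic of TZ is
\begin{equation}\label{aicm}
AICM_n=\int_{\mathbb R^{d+\hat q}}\Big|\frac1{\sqrt n}\sum_{j=1}^n\hat\eta_j\exp({\rm i}\,t^\top\hat\fB^\top X_j)\Big|^2\varphi(t)\,dt .
\end{equation}

\subsection{Model adaptation under the null}
The following is assumed in Section 3.2 and Theorem 3.1 of TZ, on which their Theorem 4.1 relies.

\medskip
(C). $EX=0$, ${\rm Var}(X)=I_p$ and $p>d$. The matrix $\Lambda$ has rank $d$, and its nonzero eigenvalues are at least $c>0$. Its column space, which is that of $\bm\beta_0$, has the orthonormal basis $\bm B$.

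\begin{theorem}\label{thm:sdr}
Assume (C), that the coordinates of $X$ have fourth moments at most $C$, and that $p^3/n\to0$. Then $\mathbb P(\hat q=d)\to1$, and on this event the basis $\hat{\bm B}$ can be chosen so that
\begin{equation}\label{basis}
\|\hat{\bm B}-\bm B\|=O_p(p/\sqrt n).
\end{equation}
\end{theorem}

Eigenvectors are defined only up to signs, or rotations when eigenvalues coincide. Any comparison of $\hat{\bm B}$ with $\bm B$, here or in TZ, therefore presupposes matching bases, and from now on $\hat{\bm B}$ is any basis satisfying (\ref{basis}). For a spherical $\varphi$, such as the Gaussian weight used by TZ, the statistic (\ref{aicm}) is the same for every orthonormal basis.

\section{Limiting null distribution}
Under $H_0$ we have $\tilde\theta_0=\theta_0$. One more condition is needed.

\medskip
(B). $\int_{\mathbb R^{2d}}(1+\|t\|^2)\varphi(t)\,dt<\infty$, $E\varepsilon^8\le C$, and the coordinates of $X$ have fourth moments at most $C$.

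\medskip
Let $w(u)=\cos u+\sin u$, $\fB_0=(\bm\beta_0,\bm B)$ and $\dot g=g'(\theta_0,X)$. For $t\in\mathbb R^{2d}$ put
$$w_t=w(t^\top\fB_0^\top X),\qquad M(t)=E(\dot g\,w_t),\qquad
\xi(t)=\varepsilon\{w_t-M(t)^\top\Sigma^{-1}\dot g\}.$$
The process $V_n(t)=\sqrt n\,P_n\xi(t)$ is the one called $V_n^1$ in TZ. Its covariance function is $K_n(s,t)=E\{\xi(s)\xi(t)\}$. As in their statement, $K$ is the pointwise limit of $K_n$, which is assumed to exist. Also, $V_\infty$ is a centred Gaussian process with covariance $K$, understood to be jointly measurable so that it can be integrated.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4), (B), (C) and $\omega_n\to0$. Under $H_0$,
$$AICM_n\longrightarrow\int_{\mathbb R^{2d}}V_\infty(t)^2\varphi(t)\,dt\qquad\text{in distribution.}$$
\end{theorem}

Theorem 4.1 of TZ is a special case. Their (B2) and (B3) imply (B), their rate implies $\omega_n\to0$, and their (B1) is not needed.

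Our conditions do allow $p\to\infty$. Take the linear null model of their simulations, with $X\sim N(0,I_p)$, $\|\beta_0\|=1$ and an independent standard normal error. There $\dot\psi_\theta=-xx^\top$, so (A4)(ii) holds with $\sigma^2=2$, and $F=1+\|x\|_\infty^2$ has $PF^2=O(\log^2p)$. The function $K_n$ and the nonzero eigenvalue of $\Lambda$ do not depend on $n$. Theorem~\ref{thm:main} thus applies whenever $p^3\log^2p=o(n)$.

\section{Discussions}
The proof of Theorem~\ref{thm:est} does not use the index structure, so it covers general nonlinear least squares. Condition (C) enters Theorem~\ref{thm:main} only through $\|EXX^\top\|_\op\le C$ and the conclusion of Theorem~\ref{thm:sdr}. Unstandardized covariates and other dimension reduction methods are therefore covered as long as these two facts hold.

We do not claim that $p^3/n\to0$ is necessary. We have not reproved the results of TZ on power and on the bootstrap, nor their consistency statement under $p^2/n\to0$ and their sharper rate for $\hat{\bm B}$. None of these is needed for the null limit.

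\section{Appendix}
We use two standard facts about centred Gaussian vectors $W,W'\in\mathbb R^N$. If $E(W_i-W_k)^2\le E(W'_i-W'_k)^2$ for all $i,k$, then $E\max_iW_i\le E\max_iW'_i$ (the Sudakov--Fernique inequality; Vershynin 2018, Theorem 7.2.11). Also, ${\rm Var}(\max_iW_i)\le\max_i{\rm Var}(W_i)$ (Boucheron, Lugosi and Massart 2013, Theorem 5.8). For vector or matrix valued $f$ we use without comment that $E\|G_nf\|^2\le P\|f\|^2$.

\begin{lemma}\label{lem:max}
Let $T$ be a Euclidean ball with centre $\gamma_0$ and radius $r$. Suppose that real functions $f_\gamma$ and positive semidefinite matrices $Q(z)$ satisfy
$|f_\gamma(z)-f_{\gamma'}(z)|^2\le(\gamma-\gamma')^\top Q(z)(\gamma-\gamma')$ for $\gamma,\gamma'\in T$. Then
$$E\sup_{\gamma\in T}|G_n(f_\gamma-f_{\gamma_0})|^2\le8\pi r^2\,P\tr Q .$$
\end{lemma}

\begin{proof}
By continuity and monotone convergence, replace $T$ by a finite subset containing $\gamma_0$. Let $W_\gamma=n^{-1/2}\sum_jN_j(f_\gamma-f_{\gamma_0})(Z_j)$ with independent standard normal $N_j$. The left side is at most $2\pi E\max_\gamma W_\gamma^2$ by symmetrization: subtract an independent copy of the sample, insert the signs of the $N_j$, and apply Jensen's inequality with $E|N_j|=\sqrt{2/\pi}$.

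Now condition on the sample and put $s^2=r^2\tr P_nQ$. The increments of $W_\gamma$ are dominated by those of $(\gamma-\gamma_0)^\top\Xi$, where $\Xi\sim N(0,P_nQ)$. Hence $0\le E\max W_\gamma\le rE\|\Xi\|\le s$ and ${\rm Var}(\max W_\gamma)\le s^2$. The same holds for $-W$, so $E\max W_\gamma^2\le4s^2$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:est}.}
Take $c_0\le\underline\lambda/(4C_1)$ so small that $T_n\subset U$. For nonrandom $r\le c_0/\sqrt m$ put
$$\Delta_n(r)=\sup_{\|\theta-\tilde\theta_0\|\le r}\|P_n\dot\psi_\theta+\Sigma\| .$$
By (A4)(i), Lemma~\ref{lem:max} applies to each of the $m^2$ entries of $\dot\psi_\theta$ with $Q=mF^2I_m$. Adding the contribution of the centre, which (A1) bounds, gives
$$E\sup_{\|\theta-\tilde\theta_0\|\le r}\|G_n\dot\psi_\theta\|^2\le C(m^2+m^4r^2)PF^2 .$$
By (A2), each row of $P\dot\psi_\theta$ is $C_1$-Lipschitz in $\theta$. Therefore
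\begin{equation}\label{hess}
\Delta_n(r)\le C_1\sqrt m\,r+O_p\{\omega_n^{1/2}(m^{-1/2}+\sqrt m\,r)\}.
\end{equation}

Take $r=c_0/\sqrt m$. With probability tending to one, the Hessian $-P_n\dot\psi_\theta$ of $L_n$ is then at least $\frac12\underline\lambda I_m$ on $T_n$. Writing $\hat\zeta=\hat\theta-\tilde\theta_0$, we get
$$0\ge L_n(\hat\theta)-L_n(\tilde\theta_0)\ge-\|P_n\psi_{\tilde\theta_0}\|\,\|\hat\zeta\|+\tfrac14\underline\lambda\|\hat\zeta\|^2 .$$
Since $P\psi_{\tilde\theta_0}=0$ by (A3), condition (A1) gives $\|\hat\zeta\|=O_p(\sqrt{m/n})=o_p(1/\sqrt m)$. Thus $\hat\theta$ is interior and $P_n\psi_{\hat\theta}=0$. By strict convexity there is no other root in $T_n$.

Next take $r=a\sqrt{m/n}$ with $a$ fixed and large. Then $\sqrt m\,r\le a\sqrt{\omega_n/m}$, so (\ref{hess}) gives $\Delta_n(r)=O_p(\sqrt{\omega_n/m})$. When $\|\hat\zeta\|\le r$,
$$\|\Sigma\hat\zeta-P_n\psi_{\tilde\theta_0}\|
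=\Big\|\int_0^1(P_n\dot\psi_{\tilde\theta_0+s\hat\zeta}+\Sigma)\hat\zeta\,ds\Big\|
\le r\Delta_n(r)=O_p(\sqrt{\omega_n/n}).$$
This event has probability arbitrarily close to one for large $a$, and $\|\Sigma^{-1}\|_\op\le1/\underline\lambda$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:bounded}.}
The matrix $H=-\dot\psi_{\tilde\theta_0}(Z)$ is the Hessian of a function of $(\bm\beta^\top X,\vartheta)$, so its rank is at most $d+l$. A $1/4$-net $\mathcal N$ of the unit sphere with at most $9^m$ points gives $\|H\|_\op\le2\max_{v\in\mathcal N}|v^\top Hv|$. The usual bound for a maximum of sub-Gaussian variables yields
$$\underline\lambda m\le E\tr H\le(d+l)E\|H\|_\op\le2(d+l)\big\{\overline\lambda+\sigma\sqrt{2\log(2\cdot9^m)}\big\}.$$
The right side is $O(\sqrt m)$, so $m$ is bounded. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:sdr}.}
Let $A$ and $\hat A$ be the $p\times n$ matrices with columns $n^{-1/2}\alpha_{Y_j}$ and $n^{-1/2}\hat\alpha_{Y_j}$, so that $\hat\Lambda=\hat A\hat A^\top$. With $u_y=(P_n-P)\{XI(Y\le y)\}$,
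$$\hat\alpha_y-\alpha_y=S^{-1/2}\{u_y-\bar X\,P_nI(Y\le y)\}+(S^{-1/2}-I_p)\alpha_y .$$
Here $\|\alpha_y\|\le1$ by Cauchy--Schwarz, and $E\|\bar X\|^2=p/n$. Since $E\|X\|^4\le Cp^2$, both $S-I_p$ and $S^{-1/2}-I_p$ are $O_p(p/\sqrt n)$ in norm. Given $Z_j$, the other $n-1$ summands of $u_{Y_j}$ are independent and centred, so $E\|u_{Y_j}\|^2\le Cp/n$. Hence
$$e_n:=\|\hat A-A\|=O_p(p/\sqrt n).$$

Let $\Pi=I_p-\bm B\bm B^\top$. As $E\|\Pi\alpha_Y\|^2=\tr(\Pi\Lambda)=0$, we have $\Pi A=0$, so $A$ has rank at most $d$. Also $\|A\|\le1$ and $\|AA^\top-\Lambda\|=O_p(n^{-1/2})$. By Weyl's inequality the singular values of $\hat A$ and $A$ differ by at most $e_n$. So, with probability tending to one,
$$c/2\le\hat\lambda_d\le\hat\lambda_1\le2,\qquad\hat\lambda_{d+1}\le e_n^2 .$$
Put $b_n=e_n^4+c_n$. The ratio in (\ref{ratio}) is at least $c^2/16$ for $k<d$, at most $4b_n/c^2$ for $k=d$, and at least $c_n/b_n$ for $k>d$. Now $b_n=o_p(1)$ and $b_n^2/c_n=O_p(p^8/n^3+c_n)=o_p(1)$. Thus $\mathbb P(\hat q=d)\to1$.

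Finally, $\hat\Lambda-\hat\lambda_d\hat{\bm B}\hat{\bm B}^\top$ is positive semidefinite, whence $\hat\lambda_d\|\Pi\hat{\bm B}\|^2\le\|\Pi\hat A\|^2\le e_n^2$. Rotate $\hat{\bm B}$ so that $\bm B^\top\hat{\bm B}$ is positive semidefinite, with eigenvalues $s_k\in[0,1]$. Then
$$\|\hat{\bm B}-\bm B\|^2=2\sum_k(1-s_k)\le2\sum_k(1-s_k^2)=2\|\Pi\hat{\bm B}\|^2=O_p(p^2/n).\eqno\Box$$

From here on the assumptions of Theorem~\ref{thm:main} are in force. Since $E(\dot\psi_{\theta_0}\mid X)=-\dot g\dot g^\top$, we have $\Sigma=E\dot g\dot g^\top$. For unit vectors $v$, Jensen's inequality with (A4)(ii), followed by H\"older's inequality with (B), gives
\begin{equation}\label{mom}
E(v^\top\dot g)^4\le\sigma^2+\overline\lambda^2,\qquad E|\varepsilon\,v^\top\dot g|^{8/3}\le C .
\end{equation}
Write
$$\hat\zeta=\hat\theta-\theta_0,\qquad\bar\zeta=\Sigma^{-1}P_n(\varepsilon\dot g),\qquad
\rho(x)=g(\hat\theta,x)-g(\theta_0,x)-\hat\zeta^\top g'(\theta_0,x).$$

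\begin{lemma}\label{lem:root}
$\sqrt n\,P_n|\rho|=O_p(\omega_n^{1/4})$.
\end{lemma}

\begin{proof}
Let $\bar F(x)=E\{F(Z)\mid X=x\}$ and $\ell_x(\theta)=\frac12\{g(\theta,x)-g(\theta_0,x)\}^2$. As $\psi_\theta$ is affine in $y$, the gradient of $\ell_x$ is $-E(\psi_\theta\mid X=x)$. Averaging (A4)(i) over $Y$ shows that, for almost every $x$, the third partial derivatives of $\ell_x$ are bounded by $\bar F(x)$ on $U$.

For $\zeta=({\rm vec}(\bm b)^\top,\tau^\top)^\top$ define the positive semidefinite matrix $D(x)$ by
$$\zeta^\top D(x)\zeta=\|\bm b^\top x\|^2/\|x\|_\infty^2+\|\tau\|^2\qquad(0/0=0).$$
Then $\|D(x)\|\le\tr D(x)\le m$. Choose a coordinate $k$ of $x$ of largest absolute value. Replace $\bm b$ by the matrix with $k$th row $x^\top\bm b/x_k$ and all other rows zero (by $0$ if $x=0$). This leaves $\bm b^\top x$ unchanged, and hence also the derivatives of $\ell_x$ in the direction $\zeta$. The new vector has at most $d+l$ nonzero entries and squared length $\zeta^\top D(x)\zeta$. So the third derivative of $\ell_x$ in the direction $\hat\zeta$ is bounded on $U$ by
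$$\kappa=(d+l)^{3/2}\bar F(x)\{\hat\zeta^\top D(x)\hat\zeta\}^{3/2}.$$

Let $h(s)=g(\theta_0+s\hat\zeta,x)-g(\theta_0,x)$ and $a=h'(0)$, so that $\rho(x)=h(1)-a$. Taylor's formula for $h^2$ gives $|h(s)^2-a^2s^2|\le\kappa s^3$ on $[0,1]$. If $a^2>\kappa$, then $h$ has no zero in $(0,1]$, so $h(1)$ has the sign of $a$ and $\rho(x)^2\le|h(1)^2-a^2|\le\kappa$. If $a^2\le\kappa$, then $|\rho(x)|\le\sqrt{2\kappa}+\sqrt\kappa$. In both cases $|\rho(x)|\le3\sqrt\kappa$. By H\"older's inequality,
$$P_n|\rho|\le C(P_n\bar F^2)^{1/4}\{\hat\zeta^\top(P_nD)\hat\zeta\}^{3/4}.$$

As $P\bar F^2\le PF^2$, it remains to show that $\hat\zeta^\top(P_nD)\hat\zeta=O_p(m/n)$. This quantity is at most
$$2\bar\zeta^\top(PD)\bar\zeta+2m\|\hat\zeta-\bar\zeta\|^2+\|P_nD-PD\|\,\|\hat\zeta\|^2 .$$
The first term has expectation at most $2m\|{\rm Var}(\bar\zeta)\|_\op\le Cm/n$, by (\ref{mom}). The other two are $o_p(m/n)$, by Theorem~\ref{thm:est} and $\|P_nD-PD\|=O_p(m/\sqrt n)$.
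\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Work on the event $\{\hat q=d\}$, where $\|\hat\fB-\fB_0\|=O_p(p/\sqrt n)$ by Theorems~\ref{thm:est} and~\ref{thm:sdr}. Let $\|\cdot\|_\varphi$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\varphi)$. Put $\hat w_t=w(t^\top\hat\fB^\top X)$ and
$$\hat V_n(t)=\sqrt n\,P_n\{(\varepsilon-\hat\zeta^\top\dot g-\rho)\hat w_t\}.$$
The product of the cosine part and the sine part of $\hat V_n$ is odd in $t$, so $AICM_n=\|\hat V_n\|_\varphi^2$.

\medskip
{\it Step 1}. We show that $\|\hat V_n-V_n\|_\varphi=O_p(\omega_n^{1/4})$. The difference is $R_1-R_2-R_3-R_4-R_5$, where
\begin{gather*}
R_1=\sqrt n\,P_n\{\varepsilon(\hat w_t-w_t)\},\qquad
R_2=\sqrt n\,P_n\{\hat\zeta^\top\dot g\,(\hat w_t-w_t)\},\\
R_3=\hat\zeta^\top G_n(\dot g\,w_t),\qquad
R_4=\sqrt n\,(\hat\zeta-\bar\zeta)^\top M(t),\qquad
R_5=\sqrt n\,P_n(\rho\,\hat w_t).
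\end{gather*}
We use that $|w|\le\sqrt2$ and $|w'|\le\sqrt2$.

For $R_1$, fix $t$. The functions $f_\fB=\varepsilon\,w(t^\top\fB^\top X)$ have mean zero. They satisfy the hypothesis of Lemma~\ref{lem:max} with $\gamma={\rm vec}(\fB)$ and $Q=2\varepsilon^2(t\otimes X)(t\otimes X)^\top$, and $P\tr Q\le Cp\|t\|^2$ by (B). Integrating over $t$ gives
$$E\int\sup_{\|\fB-\fB_0\|\le r}|G_n(f_\fB-f_{\fB_0})|^2\varphi(t)\,dt\le Cpr^2 .$$
Taking for $r$ a large multiple of $p/\sqrt n$, we obtain $\|R_1\|_\varphi=O_p(\sqrt{p^3/n})$.

For $R_2$, the matrices $P_nXX^\top$ and $P_n\dot g\dot g^\top$ are within $O_p(p/\sqrt n)$ of $I_p$ and $\Sigma$, by (B) and (\ref{mom}). Their operator norms are therefore $O_p(1)$. Cauchy--Schwarz gives
$$\|R_2\|_\varphi\le O_p(1)\sqrt n\,\|\hat\zeta\|\,\|\hat\fB-\fB_0\|=O_p(\sqrt{p^3/n}).$$

For $R_3$, we have $E\|G_n(\dot g\,w_t)\|^2\le2\tr\Sigma\le Cp$ for every $t$, so $\|R_3\|_\varphi=O_p(p/\sqrt n)$.

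For $R_4$, Cauchy--Schwarz gives $\|M(t)\|=\sup_{\|v\|=1}E(v^\top\dot g\,w_t)\le(2\overline\lambda)^{1/2}$. Hence $\|R_4\|_\varphi=O_p(\omega_n^{1/2})$ by Theorem~\ref{thm:est}.

Finally, $\|R_5\|_\varphi=O_p(\omega_n^{1/4})$ by Lemma~\ref{lem:root}.

\medskip
{\it Step 2}. We show that $\|V_n\|_\varphi^2\to\|V_\infty\|_\varphi^2$ in distribution. By (B), (\ref{mom}) and the bound on $M(t)$, we have $E|\xi(t)|^{8/3}\le C$ for all $t$ and $n$. Thus $|K_n|\le C$, and $E\|\xi\|_\varphi^{8/3}\le C$ by Jensen's inequality. Fix an orthonormal basis $(\phi_i)$ of $L^2(\varphi)$. Dominated convergence, applied to $K_n(s,t)$ and to $K_n(t,t)$, gives
$$E\langle V_n,\phi_i\rangle\langle V_n,\phi_{i'}\rangle\to E\langle V_\infty,\phi_i\rangle\langle V_\infty,\phi_{i'}\rangle,\qquad
E\|V_n\|_\varphi^2\to E\|V_\infty\|_\varphi^2<\infty .$$
By Lyapunov's central limit theorem, for each $k$ the vector $(\langle V_n,\phi_i\rangle)_{i\le k}$ converges in distribution to the Gaussian vector $(\langle V_\infty,\phi_i\rangle)_{i\le k}$. By subtraction,
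$$\lim_{n\to\infty}E\sum_{i>k}\langle V_n,\phi_i\rangle^2=E\sum_{i>k}\langle V_\infty,\phi_i\rangle^2,$$
and the right side tends to zero as $k\to\infty$. Markov's inequality makes the tails negligible, which proves the claim.

Steps 1 and 2 together with Slutsky's lemma give the theorem. \hfill$\Box$

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=2pt}\small
\item Bartlett, P. L. and Mendelson, S. (2002). Rademacher and Gaussian complexities: risk bounds and structural results. {\it J. Mach. Learn. Res.} {\bf 3}, 463--482.
\item Bierens, H. J. (1982). Consistent model specification tests. {\it J. Econometrics} {\bf 20}, 105--134.
\item Bierens, H. J. and Ploberger, W. (1997). Asymptotic theory of integrated conditional moment tests. {\it Econometrica} {\bf 65}, 1129--1151.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). {\it Concentration Inequalities}. Oxford University Press.
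\item Escanciano, J. C. (2026). Locally robust kernel specification tests for conditional moment restrictions. arXiv:2607.24382.
\item Fern\'andez, T. and Rivera, N. (2022). A general framework for the analysis of kernel-based tests. arXiv:2209.00124.
\item Gauss, J. and Nagler, T. (2024). Asymptotics for estimating a diverging number of parameters --- with and without sparsity. arXiv:2411.17395.
\item Glaeser, G. (1963). Racine carr\'ee d'une fonction diff\'erentiable. {\it Ann. Inst. Fourier} {\bf 13}, 203--210.
\item Guo, X., Wang, T. and Zhu, L. X. (2016). Model checking for parametric single-index models: a dimension reduction model-adaptive approach. {\it J. R. Stat. Soc. B} {\bf 78}, 1013--1035.
\item Hu, Y., Li, H. and Xia, X. (2026). Model checking for regressions based on weighted residual processes with diverging number of predictors. arXiv:2604.14649.
\item Kuchibhotla, A. K. (2018). Deterministic inequalities for smooth M-estimators. arXiv:1809.05172.
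\item Maurer, A. (2016). A vector-contraction inequality for Rademacher complexities. In {\it Algorithmic Learning Theory}, 3--17. Springer.
\item Stute, W. and Zhu, L. X. (2002). Model checks for generalized linear models. {\it Scand. J. Statist.} {\bf 29}, 535--545.
\item Tan, F., Guo, X. and Zhu, L. X. (2022). Weighted residual empirical processes, martingale transformations, and model specification tests for regressions with diverging number of parameters. arXiv:2201.12537.
\item Tan, F. and Zhu, L. X. (2019a). Adaptive-to-model checking for regressions with diverging number of predictors. {\it Ann. Statist.} {\bf 47}, 1960--1994.
\item Tan, F. and Zhu, L. X. (2019b). Integrated conditional moment test and beyond: when the number of covariates is divergent. arXiv:1905.08011. Journal version: {\it Biometrika} {\bf 109} (2022), 103--122.
\item Vershynin, R. (2018). {\it High-Dimensional Probability}. Cambridge University Press.
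\item Xia, Q., Xu, W. and Zhu, L. X. (2015). Consistently determining the number of factors in multivariate volatility modelling. {\it Statist. Sinica} {\bf 25}, 1025--1044.
\item Zhu, L. P., Zhu, L. X. and Feng, Z. H. (2010). Dimension reduction in regressions through cumulative slicing estimation. {\it J. Amer. Statist. Assoc.} {\bf 105}, 1455--1466.
\end{list}

\end{document}
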